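\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{example}{Example}

\begin{document}

\title{On the Irregularity of Non-Scattering\\ Anisotropic Inhomogeneities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An inhomogeneity with a jump in the principal coefficient that fails to scatter a wave is known to have a regular boundary, provided the wave is non-degenerate there. We show that in dimension $d\ge3$ non-scattering alone permits extremely irregular boundaries, even for constant coefficients. For an explicit open set of materials, isotropic ones included, there is a single Herglotz wave such that every small open subset of $\R^{d-1}$ is the cross-section of a bounded body that does not scatter it. Such bodies can have fractal curves in their boundary, tangent wedges of any angle, or an outer boundary of positive volume. For almost every isotropic material we also find an infinite dimensional family of strictly convex bodies of finite smoothness, none of which scatters one fixed wave. The main construction treats the non-scattering condition as a dam problem along the field lines of the incident wave.
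\end{abstract}

\section{Introduction}
A penetrable inhomogeneity may leave a particular time-harmonic wave completely undisturbed in its exterior. The wave number is then a \emph{non-scattering wave number}, and in particular a real transmission eigenvalue \cite{CCH}. Real transmission eigenvalues exist for large classes of rough media. Non-scattering is much more restrictive, and its study has been guided for more than a decade by the principle that singularities scatter; see the surveys \cite{CVsurvey,KSSsurvey}. The general results supporting this principle assume that the incident wave is non-degenerate at the boundary point in question. Since non-scattering waves are dictated by the medium, one has no control over this assumption, and a basic question is how much regularity follows from non-scattering alone. This paper addresses that question for media with contrast in the principal part of the operator.

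\medskip\noindent
Let $A$ be a constant symmetric positive definite matrix, $n>0$ a constant, and $\Omega\subset\R^d$ a bounded open set. Put $A_\Omega=I+(A-I)\chi_\Omega$ and $n_\Omega=1+(n-1)\chi_\Omega$. Given $k>0$ and an incident field $v$ with $\Delta v+k^2v=0$ in $\R^d$, the total field $u\in H^1_{\rm loc}(\R^d)$ solves
\begin{equation}\label{scat}
\nabla\cdot A_\Omega\nabla u+k^2n_\Omega u=0\quad\mbox{in }\R^d,
\end{equation}
and $u-v$ satisfies the Sommerfeld radiation condition. We say that $(A,n,\Omega)$ \emph{does not scatter} $v$ if there is a solution with $u=v$ outside $\Omega$. Our incident fields will be Herglotz wave functions
\[
v(x)=\int_{\Sp^{d-1}}\varphi(\xi)e^{\im k\xi\cdot x}\,ds_\xi,\qquad \varphi\in C^\infty(\Sp^{d-1}).
\]
We call a bounded open set \emph{solid} if it is connected, it is the interior of its closure, and the complement of its closure is connected. For solid $\Omega$ the total field is unique, however rough $\partial\Omega$ may be. Indeed, by Rellich's lemma and the continuity of weak solutions, the difference of two total fields vanishes outside $\Omega$. It is then a compactly supported solution of $\nabla\cdot A\nabla z+k^2nz=0$ in $\R^d$, and hence zero.

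\medskip\noindent
For $A=I$, corners and edges scatter every incident wave \cite{BPS,EH}. Free boundary theory gives regularity results at points where $v\neq0$ \cite{CV,SS}, and for convex or piecewise $C^1$ planar domains it also covers points where $v$ vanishes \cite{SS2}. For $A\ne I$, Cakoni, Vogelius and Xiao \cite{CVX} proved that a non-scattering $C^{1,\alpha}$ boundary is as regular as the coefficients, and so analytic in our setting, near every point at which
\begin{equation}\label{nondeg}
\nu^{\top}(A-I)\nabla v\neq0 .
\end{equation}
Here $\nu$ is the unit normal. Kow, Salo and Shahgholian \cite{KSS1} lowered the starting regularity to Lipschitz, under a uniform one-signed version of \eqref{nondeg}. Without \eqref{nondeg}, the available results concern corners and edges under further restrictions, for instance that the angle is not a rational multiple of $\pi$ \cite{CX,KSS2}. The regularity of the interface when the forcing terms vanish or change sign is raised as an open problem in \cite[Section 5]{KSSsurvey}.

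\medskip\noindent
The known singular examples rely on special structure. If $A=aI$ and $n=a$, the two wave speeds agree, and Dirichlet or Neumann eigenfunctions that extend to $\R^d$ produce non-scattering domains with corners or cusps \cite{CVX,CHLX}. Other examples have variable coefficients adapted to the domain, obtained from a change of variables \cite{CVX} or from quadrature domains \cite{KLSS}.

\medskip\noindent
Our main result, Theorem \ref{main}, shows that in dimension $d\ge3$ the singularities of a homogeneous non-scattering body can be prescribed at will. Suppose that
\begin{equation}\label{mat}
\begin{gathered}
A-I\mbox{ is positive or negative definite, and }n\mbox{ lies strictly}\\
\mbox{between $1$ and the eigenvalue of $A$ farthest from $1$.}
\end{gathered}
\end{equation}
For $A=aI$ this means $1<n<a$ or $a<n<1$. We prove that for each $k>0$ there is one Herglotz wave $v$ such that \emph{every} open subset of a small ball in $\R^{d-1}$ is the cross-section of a bounded body that does not scatter $v$. The total field differs from $v$ almost everywhere in the body. Among these bodies are solid ones whose boundary contains a von Koch curve, has a tangent wedge of any given angle, or has positive $d$-dimensional Lebesgue measure.

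\medskip\noindent
Our second result, Theorem \ref{convex}, shows that neither a priori smoothness nor convexity restores the conclusion of \cite{CVX}. For almost every pair $(a,n)$, and every $j\ge2$, there is an infinite dimensional family of strictly convex bodies, of class $C^j$ but not $C^\infty$, such that $(aI,n,\Omega)$ does not scatter one fixed Herglotz wave. On each of them \eqref{nondeg} fails only along the equator.

\medskip\noindent
The proof of the main result starts from the observation that, where $u-v$ has one sign, non-scattering is a dam problem in which the field $(A-I)\nabla v$ replaces gravity. We borrow the weak formulation and its penalization from Alt \cite{Alt} and Brezis, Kinderlehrer and Stampacchia \cite{BKS}. Monotonicity along field lines is also familiar from that theory (see e.g.\ \cite{LS}) and from Hele-Shaw flow with drift, where it is known that characteristic functions are preserved \cite{KPW,Chu}. The new ingredient is an incident field whose field lines trap the body in a thin tube, so that the cross-section can be imposed as initial data and the body closes up by itself. The second result follows from the inverse function theorem. Its linearization is an oblique derivative problem whose vector field becomes tangent along the equator; the freedom to prescribe data on such a set goes back to Egorov and Kondrat'ev \cite{EK}.

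\section{The Dam Problem and the Main Result}
In this section $d\ge3$, $k>0$, and \eqref{mat} holds. After a rotation $A=\mathrm{diag}(a_1,\dots,a_d)$, with $a_d$ the eigenvalue farthest from $1$. Write $u=v-w$ if $A>I$ and $u=v+w$ if $A<I$. If $w\in H^1(\R^d)$ vanishes a.e.\ outside $\Omega$, then so does $\nabla w$, and therefore $A_\Omega\nabla w=A\nabla w$ and $n_\Omega w=nw$. We pass to the variables $x_j/\sqrt{a_j}$, which we denote by $x=(t,y)$, $y=(y_2,\dots,y_d)$. With $\chi=\chi_\Omega$, equation \eqref{scat} becomes
\begin{equation}\label{dam}
\Delta w+\lambda w=\nabla\cdot(\chi X)+\gamma v\chi=X\cdot\nabla\chi-f\chi ,
\end{equation}
where
\[
\lambda=k^2n,\qquad \gamma=k^2|n-1|,\qquad X_j=|1-a_j^{-1}|\,\partial_jv,\qquad f=-\nabla\cdot X-\gamma v .
\]
The weak form of \eqref{dam} is
\begin{equation}\label{weak}
\int(\nabla w\cdot\nabla\varphi-\lambda w\varphi)=\int\chi\,(X\cdot\nabla\varphi-\gamma v\varphi).
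\end{equation}
Thus we seek a bounded open set $\Omega$ and a solution of \eqref{dam} in $\R^d$ that vanishes outside $\Omega$. We shall solve this problem in $\{t>0\}$ with $w\ge0$, and then reflect. We identify $\R^{d-1}$ with $\{t=0\}$, denote by $\Phi_s$ the flow of $X$, and write $|E|$ for Lebesgue measure in the relevant dimension. The following lemma provides the incident field and a container for the body. It is proved in the Appendix.

\begin{lemma}\label{cont}
There are $r_0>0$ and a real Herglotz wave function $v$, odd in $t$, such that for every nonempty open set $G\subset\{y\in\R^{d-1}:|y|<r_0\}$ there is a bounded open set $D\subset\{t>0\}$ with the following properties.
\begin{enumerate}
\item[(i)] $\partial D$ consists of two smooth faces meeting transversally along a rim of codimension two. Let $\Sigma$ be $\partial D$ with the rim removed, and $N$ its inward unit normal. Then $\overline D\cap\{t=0\}=\overline G\subset\Sigma$. If $\R^{d-1}\setminus\overline G$ is connected, so is $\{t\ge0\}\setminus\overline D$.
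\item[(ii)] $b:=X\cdot N>0$ on $\Sigma$, and $\Phi_s(\overline D)\subset D$ for $s>0$. All trajectories in $\overline D$ converge to a zero $x_*\in D$ of $X$, and all except $x_*$ leave $\overline D$ in backward time.
\item[(iii)] $v>0$ and $0<f\le Ct$ in $D$, and $\lambda$ is smaller than the first Dirichlet eigenvalue of $D$.
\item[(iv)] There are $\kappa\in(0,1)$ and a Lipschitz function $W$ with $0\le W\le Ct$ and $-\Delta W-\lambda W\ge f$ weakly in $D$, such that $W(\Phi_s\eta)\le\kappa\, b(\eta)^2s+Cs^2$ for $\eta\in\Sigma$, $s>0$.
\item[(v)] There is a smooth $\zeta_0$ with $\zeta_0>0$, $\Delta\zeta_0+\lambda\zeta_0<0$ and $X\cdot\nabla\zeta_0<\gamma v\zeta_0$ on $\overline D$.
\end{enumerate}
\end{lemma}

\noindent
We fix $G$ and $D$; constants may depend on them. By (ii), the map $(s,\eta)\mapsto\Phi_s\eta$ is a diffeomorphism of $(0,\infty)\times\Sigma$ onto a subset of $D$ of full measure. It extends locally across $s=0$, where $s<0$ corresponds to the exterior of $D$. In these coordinates $X\cdot\nabla=\partial_s$ and $dx=J\,ds\,d\eta$, and on $\Sigma$ we have $J=b$ and $|\nabla s|=1/b$. Let
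\[
T=\{\Phi_s\eta:\ s>0,\ \eta\in G\}
\]
be the tube of field lines issuing from $G$. By (ii), $\overline T\cap\{t>0\}\subset D$, and $X\cdot\nabla\chi_T=0$ in $\{t>0\}$.

\subsection{A Relaxed Solution}
We first allow $\chi$ to take values between $0$ and $1$. Functions on $D$ are extended by zero.

\begin{lemma}\label{relax}
There are $w\in H^1_0(D)\cap C(\R^d)$ and $\chi\in L^\infty(D)$ solving \eqref{dam} in $D$, with $0\le w\le W$, $\chi_T\le\chi\le1$, and $\chi=1$ a.e.\ on $\Omega^+:=\{w>0\}$. With $\theta=\chi-\chi_T$, the distribution
\begin{equation}\label{q}
q:=\Delta w+\lambda w+f\chi-X\cdot\nabla\theta
\end{equation}
is a nonnegative measure on $\R^d$, supported on $\partial D$. For every union $U$ of components of $\Omega^+$,
\begin{equation}\label{mU}
m_U:=\Delta(w\chi_U)+\lambda w\chi_U+f\chi_U\ge0\quad\mbox{in }\R^d .
\end{equation}
\end{lemma}

\begin{proof}
We use the following form of Kato's inequality. Let $0\le z\in H^1_0(D)$ and $F\in L^2(D)$, and suppose $\int\nabla z\cdot\nabla\varphi=\int F\varphi$ for all $\varphi\in H^1_0(D)$ that vanish a.e.\ on $\{z=0\}$. Then
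\begin{equation}\label{kato}
-\Delta z\le F\chi_{\{z>0\}}\quad\mbox{in }\R^d .
\end{equation}
To see this, take $\varphi=\zeta\min(z/\delta,1)$ with $0\le\zeta\in C_c^\infty(\R^d)$, and let $\delta\to0$.

Let $H_\eps(z)=\min(z^+/\eps,1)$. To $z\in L^2(D)$ associate the solution in $H^1_0(D)$ of \eqref{weak} with $\chi=\chi_T+(1-\chi_T)H_\eps(z)$. By (iii) this is a continuous map of $L^2(D)$ into a bounded subset of $H^1_0(D)$ that does not depend on $\eps$. Schauder's theorem gives a fixed point $w_\eps$. Put $\theta_\eps=(1-\chi_T)H_\eps(w_\eps)$ and $\chi_\eps=\chi_T+\theta_\eps$. Approximating $H_\eps(w_\eps)$ by functions in $C_c^\infty(D)$, we find
\[
X\cdot\nabla\theta_\eps=(1-\chi_T)\,X\cdot\nabla H_\eps(w_\eps)\quad\mbox{in }\R^d .
\]
This is an $L^2$ function that vanishes a.e.\ on $\{w_\eps\le0\}$. In $D$ we have
\[
-\Delta w_\eps=F_\eps:=\lambda w_\eps+f\chi_\eps-X\cdot\nabla\theta_\eps .
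\]
Testing with the negative part of $w_\eps$ and using (iii) gives $w_\eps\ge0$. Since $F_\eps\ge0$ a.e.\ on $\{w_\eps=0\}$, \eqref{kato} yields $\Delta w_\eps+F_\eps\ge0$ in $\R^d$. Along a subsequence, $w_\eps\to w$ weakly in $H^1_0(D)$ and a.e., and $\chi_\eps\to\chi$ weakly$^*$. The limit solves \eqref{dam} in $D$, has $\chi=1$ a.e.\ where $w>0$, and satisfies $q\ge0$. Clearly $q=0$ off $\partial D$.

If $\varphi\in H^1_0(D)$ vanishes a.e.\ on $\{w=0\}$, we may replace $\chi$ by $1$ in \eqref{weak}, and so
\begin{equation}\label{wet}
\int\nabla w\cdot\nabla\varphi=\int(\lambda w+f)\varphi .
\end{equation}
The choice $\varphi=(w-W)^+$ gives $\int|\nabla\varphi|^2\le\lambda\int\varphi^2$, whence $w\le W$. Interior $W^{1,p}$ estimates for \eqref{dam} show that $w$ is continuous in $D$. It is continuous across $\partial D$ because $W$ vanishes there. Finally, \eqref{mU} follows from \eqref{wet} and \eqref{kato} with $z=w\chi_U$.
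\end{proof}

\subsection{The Relaxed Solution is a Homogeneous Body}
Two things have to be excluded: sources on the part of $\partial D$ in $\{t>0\}$, and regions where $0<\chi<1$. Write $m=m_{\Omega^+}$. By \eqref{dam} and \eqref{mU},
\[
X\cdot\nabla\chi=m+f(\chi-\chi_{\Omega^+})\ge0\quad\mbox{in }D .
\]
Hence we may take $\chi(s,\eta)$ nondecreasing in $s$, with a limit $\chi_0(\eta)$ as $s\downarrow0$. On any open subset of $D$ where $\chi=1$ a.e., $w$ is smooth and $\Delta w<0$, so $w$ cannot attain its minimum value $0$ there. Applying this to $T$ and to $\Phi_s(\Omega^+)$, we see that $T\subset\Omega^+$ and that $\Omega^+$ is forward invariant. In the flow coordinates, therefore,
\[
\Omega^+=\{s>S(\eta)\},
\]
where $S:\Sigma\to[0,\infty]$ is upper semicontinuous and vanishes on $G$.

\begin{lemma}\label{wall}
We have $q=0$ in $\{t>0\}$. Moreover, $\chi_0=0$ and $S>0$ a.e.\ on $\Sigma\setminus G$.
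\end{lemma}

\begin{proof}
Let $0\le\psi\in C_c^\infty(\R)$ be convex on $[0,\infty)$ with $\psi(0)=1$, so that $\int_0^\infty s\psi''=1$ and $\int_0^\infty\psi'=-1$. For $0\le\varphi\in C_c^\infty(\Sigma)$, test \eqref{q} with $\zeta=\varphi(\eta)\psi(s/\eps)$. Since $w=O(\eps)$ on the support of $\zeta$,
\[
\int\varphi\,dq=\eps^{-2}\int w\,|\nabla s|^2\varphi\,\psi''(s/\eps)\,dx+\eps^{-1}\int\theta\,\varphi\,\psi'(s/\eps)\,dx+O(\eps).
\]
Now $w\le\chi W\le\chi\,(\kappa b^2s+Cs^2)$, because $\chi=1$ where $w>0$. Letting $\eps\to0$, we obtain
\[
0\le q\le\big(\chi_G-(1-\kappa)\chi_0\big)\,b\,d\eta\quad\mbox{as measures on }\Sigma .
\]
Thus $q$ and $\chi_0$ vanish on $\Sigma\setminus G$, and $\chi_0=0$ forces $S>0$ almost everywhere there. The rim carries no mass, since it has zero capacity and $q\in H^{-1}(\R^d)$.
\end{proof}

\noindent
By \eqref{mU}, $\Delta w\ge-C\chi_{\Omega^+}$ in $\R^d$. The mean value formula, together with the bound $\int_E|x|^{2-d}dx\le C|E|^{2/d}$, gives
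\begin{equation}\label{mean}
w(x)\le C\delta^{-d}\,|\Omega^+\cap B_\delta(x)|\sup_{B_\delta(x)}w+C\,|\Omega^+\cap B_\delta(x)|^{2/d}.
\end{equation}
Call $\eta_0\in\Sigma$ \emph{typical} if it is a density point of $\{S\ge h\}$ for every rational $h<S(\eta_0)$. Almost every point is typical. Let $\eta_0$ be typical, let $0<h<S(\eta_0)$, and let $\mathcal N_r$ be the $r$-neighborhood of the arc $\{\Phi_s\eta_0:0\le s\le h\}$. Then $|\Omega^+\cap B_r(x)|=o(r^d)$ uniformly for $x\in\mathcal N_r$. By \eqref{mean}, the quantity $E(r)=r^{-2}\sup_{\mathcal N_r}w$ satisfies $E(r)\le o(1)E(2r)+o(1)$. It follows that
\begin{equation}\label{decay}
\sup_{\mathcal N_r}w=o(r^2)\quad\mbox{as }r\to0 .
\end{equation}

\begin{lemma}\label{char}
$\chi=\chi_{\Omega^+}$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\eta_0\notin G$ be typical, with $\chi_0(\eta_0)=0$. Suppose also that it is a Lebesgue point of $\eta\mapsto\chi(\cdot,\eta)\in L^1(0,h)$ for every $h$. Almost every point of $\Sigma\setminus G$ has these properties. Take $\phi\in C_c^\infty(0,S(\eta_0))$, and let $\psi_r(\eta)$ be a standard approximate identity at $\eta_0$ of width $r$. Test \eqref{dam} with $\zeta=\phi(s)\psi_r(\eta)/J$:
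\[
\int w\,(\Delta\zeta+\lambda\zeta)\,dx=-\iint\chi\,(\phi'+f\phi)\,\psi_r\,ds\,d\eta .
\]
As $\|\Delta\zeta+\lambda\zeta\|_{L^1}\le Cr^{-2}$, the left side tends to zero by \eqref{decay}. Hence $\partial_s\chi=f\chi$ along the trajectory of $\eta_0$ for $0<s<S(\eta_0)$. Since $\chi_0(\eta_0)=0$, $\chi$ vanishes on this interval.
\end{proof}

\noindent
Let $\Omega^-$ be the mirror image of $\Omega^+$ in $\{t=0\}$, and put
\[
\Omega=\Omega^+\cup G\cup\Omega^- .
\]
This set is open because $T\subset\Omega^+$, and $\overline\Omega\cap\{t=0\}=\overline G$ by (i). Consider \eqref{weak} for $\chi_\Omega$ and the odd extension of $w$. Since $v$ is odd in $t$, $X_1$ is even and $X_2,\dots,X_d$ are odd. If $\varphi$ is even in $t$, both sides of \eqref{weak} therefore vanish. If $\varphi$ is odd, its restriction belongs to $H^1_0(\{t>0\})$, and \eqref{weak} holds by Lemmas \ref{wall} and \ref{char}. Thus \eqref{dam} holds in $\R^d$, and $\Omega$ does not scatter $v$.

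\subsection{The Shape of the Body}
In this subsection $w$ and $\chi$ still denote the functions of Lemma \ref{relax}, which vanish for $t<0$.

\begin{lemma}\label{conn}
If $G$ is connected, so is $\Omega$. If $\R^{d-1}\setminus\overline G$ is connected, so is $\R^d\setminus\overline\Omega$.
\end{lemma}

\begin{proof}
For the first claim it suffices to show that every component $U$ of $\Omega^+$ meets $T$. Suppose that $U$ does not. Being forward invariant, it has the form $\{\eta\in E,\ s>S(\eta)\}$ in flow coordinates, with $E\subset\Sigma\setminus G$. By Lemma \ref{wall}, $0<S<\infty$ a.e.\ on $E$. Let $\widetilde U$ be the open set of points of $D$ whose forward trajectory meets $U$; then $\widetilde U\cap\Omega^+=U$. Since $J\,\nabla\cdot(\zeta X)=\partial_s(J\zeta)$ and $J$ is integrable, every test function $\zeta$ satisfies
\[
-\int_U\nabla\cdot(\zeta X)\,dx=\int_E(J\zeta)(S(\eta),\eta)\,d\eta .
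\]
So $X\cdot\nabla\chi_U$ is a measure carried by $\widetilde U$. On $\widetilde U$ it equals $m_U$, by \eqref{dam}. Hence $X\cdot\nabla\chi_U\le m_U$ in $\R^d$, by \eqref{mU}. Pairing with $\zeta_0$ gives
\[
0\le\int_Uw\,(\Delta\zeta_0+\lambda\zeta_0)+\int_U(X\cdot\nabla\zeta_0-\gamma v\zeta_0),
\]
which contradicts (v).

For the second claim, note that $\overline{\Omega^+}$ is forward invariant and contains $x_*$ and $\overline G$. The backward trajectory of a point of $\overline D\setminus\overline\Omega$ therefore reaches $\{t>0\}\setminus\overline D$ without meeting $\overline\Omega$. The claim follows from (i) and symmetry.
\end{proof}

\noindent
The next lemma shows that the complement of $\Omega$ can be reached from the exterior. Balls in $\Sigma$ refer to local coordinates, which near $\overline G$ we take to be $y$. We say that $G$ is \emph{sparse} at $\eta_0$ if $|G\cap B_r(\eta_0)|=O(r^j)$ for every $j$, and if for some $j_0$ and some sequence $r\to0$ the set $B_r(\eta_0)\setminus G$ contains a ball of radius $r^{j_0}$. This holds trivially when $\eta_0\notin\overline G$.

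\begin{lemma}\label{clear}
If $\eta_0$ is typical and $G$ is sparse at $\eta_0$, then $\Phi_s\eta_0$ lies in the closure of $\R^d\setminus\overline\Omega$ for $0<s<S(\eta_0)$.
\end{lemma}

\begin{proof}
Fix $0<h<S(\eta_0)$. For $\eta$ near $\eta_0$ and small $r$, consider the box $Z_r=(0,h+r)\times B_r(\eta)$ in flow coordinates. Put $V_r(\eta)=|\Omega^+\cap Z_r|$ and $M_r(\eta)=\sup_{Z_r}w$. For $r'<r$ we claim that
\begin{equation}\label{DG}
M_{r'}\le \frac{C\,V_r^{2/d}}{(r-r')^{d}},\qquad
V_{r'}\le \frac{C\,M_rV_r}{(r-r')^{2}}+C\,|G\cap B_r(\eta)| .
\end{equation}
The first inequality is \eqref{mean} with $\delta=c(r-r')$. For the second, test \eqref{q} with a function $\zeta\ge0$ that in $\overline D$ is $e^{-s}$ times a cutoff. We take the cutoff equal to $1$ on $Z_{r'}$, zero on $D\setminus Z_r$, and nonincreasing in $s$. Since $\partial_s\zeta\le-\zeta$ and $f+\nabla\cdot X=-\gamma v\le0$, we get
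\[
\int\theta\zeta\le\int w\,(\Delta\zeta+\lambda\zeta)+\int_Tf\zeta ,
\]
and the claim follows because $\chi_{\Omega^+}=\theta+\chi_T$.

At $\eta_0$, \eqref{DG} and \eqref{decay} give $V_{r/2}\le o(1)V_r+O(r^j)$. Hence $V_r(\eta_0)=O(r^j)$ for every $j$. Now let $B_\rho(\eta_1)\subset B_r(\eta_0)\setminus G$ with $\rho=r^{j_0}$. At $\eta_1$ the two inequalities combine to
\[
V_{\rho''}\le C(\rho'-\rho'')^{-d-2}\,V_{\rho'}^{1+2/d},\qquad \rho''<\rho'\le\rho .
\]
By De Giorgi's iteration over the radii $\rho(1+2^{-i})/2$, we have $V_{\rho/2}(\eta_1)=0$ as soon as $V_\rho(\eta_1)\le c\rho^{d(d+2)/2}$. This condition holds for small $r$, since $V_\rho(\eta_1)\le V_r(\eta_0)$. The open box $(0,h)\times B_{\rho/2}(\eta_1)$ is then disjoint from $\overline\Omega$. Letting $r\to0$ along the sequence completes the proof.
\end{proof}

\noindent
Suppose that $G$ is sparse at almost every point of $\partial G$. By Lemma \ref{clear}, the interior of $\overline\Omega$ differs from $\Omega$ by a null set, so we may replace $\Omega$ by it without changing the medium. If $G$ is solid, the new set is solid by Lemma \ref{conn}, and its cross-section is still $G$. If in addition $|\partial G|>0$, then by Lemma \ref{wall} the set
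\begin{equation}\label{fat}
\{\Phi_s\eta:\ \eta\in\partial G,\ 0<s<S(\eta)\}
\end{equation}
has positive measure. It lies in $\overline T\subset\overline\Omega$, and by Lemma \ref{clear} almost all of it lies in $\partial\overline\Omega$.

\medskip\noindent
Finally we identify tangent cones. A set $E$ has tangent cone $K$ at $P$ if the characteristic functions of $(E-P)/r$ converge to $\chi_K$ in $L^1_{\rm loc}$ as $r\to0$.

\begin{lemma}\label{cone}
If $G$ has tangent cone $K$ at $P\in\partial G$, and $|\R^{d-1}\setminus K|>0$, then $\Omega$ has tangent cone $\R\times K$ at $P$.
\end{lemma}

\begin{proof}
Since $X(P)=b\,e_1$ with $b=b(P)>0$, the tube $T$ has tangent cone $(0,\infty)\times K$. We must show that $\theta_r=\theta(P+r\,\cdot)$ tends to zero. In $\{t>0\}$ we have $m=\Delta w+O(t)$. For suitable constants, $z=C_1t-C_2t^3-w$ thus satisfies $0\le z\le C_1t$ and $-\Delta z\ge m$ in a half ball centered at $P$. So the Green potential of $m$ in this half ball is at most $C_1t$. Dividing by $t$ and approaching $P$ along the normal, Fatou's lemma shows that $t|x-P|^{-d}$ is $m$-integrable near $P$. Consequently the measures $r^{1-d}m(P+r\,\cdot)$ tend to zero on compact subsets of $\{t>0\}$.

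The functions $w_r=r^{-1}w(P+r\,\cdot)$ satisfy $0\le w_r\le Ct$ in $\{t>0\}$, and they are locally equicontinuous there by \eqref{dam}. Along a subsequence of any sequence $r\to0$, they converge to a harmonic function, which must be $\alpha t$ for some $\alpha\ge0$, and $\theta_r\to\theta_0$ weakly$^*$. By (iv), $\alpha\le\kappa b$. The inequality $q\ge0$ becomes $b\,\partial_t\theta_0\le\Delta(\alpha t^+)$ in the limit. As $\theta_0=0$ for $t<0$, we get $\theta_0\le\alpha/b<1$. If $\alpha>0$, then $\chi(P+r\,\cdot)\to1$ in $\{t>0\}$, and $\theta_0=1$ on $(0,\infty)\times(\R^{d-1}\setminus K)$, a contradiction. So $\alpha=0$ and $\theta_0=0$. Since $\theta_r\ge0$, the convergence holds in $L^1_{\rm loc}$.
\end{proof}

\noindent
We return to the original variables, adjust $r_0$, and collect what has been proved.

\begin{theorem}\label{main}
Let $d\ge3$ and $k>0$, and let the constants $A$ and $n$ satisfy \eqref{mat}. In suitable orthonormal coordinates there are $r_0>0$ and a nonzero real Herglotz wave function $v$ with smooth density for which the following holds. For every nonempty open set $G\subset\{y\in\R^{d-1}:|y|<r_0\}$ there is a bounded open set $\Omega\subset\R^d$, symmetric about $\{x_1=0\}$, such that $(A,n,\Omega)$ does not scatter $v$, and
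\[
\Omega\cap\{x_1=0\}=\{0\}\times G,\qquad \overline\Omega\cap\{x_1=0\}=\{0\}\times\overline G .
\]
The total field differs from $v$ almost everywhere in $\Omega$. Furthermore:
\begin{enumerate}
\item If $G$ is solid, and sparse at almost every point of $\partial G$ (as is the case when $|\partial G|=0$), then $\Omega$ is solid. If in addition $|\partial G|>0$, then $\partial\Omega$ has positive $d$-dimensional Lebesgue measure.
\item If $G$ has at $y\in\partial G$ a tangent cone $K$ whose complement has positive measure, then $\Omega$ has tangent cone $\R\times K$ at $(0,y)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The smallness of $G$ is relative to the wavelength. By scaling, any nonempty bounded open set $G\subset\R^{d-1}$ is the cross-section of a non-scattering body for every sufficiently small $k$.
\end{remark}

\section{Convex Non-Scattering Inhomogeneities}
We now take $A=aI$ with $a\ne1$, drop the assumption \eqref{mat}, and perturb the unit ball of $\R^d$, $d\ge3$. Put
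\[
j_\ell(z)=z^{1-d/2}J_{\ell-1+d/2}(z),\qquad \Lambda_\ell(z)=\frac{zj_\ell'(z)}{j_\ell(z)},
\]
\[
\tau=\sqrt{n/a},\qquad \sigma=-\Lambda_1(k),\qquad \Gamma=k^2\,\frac{n-1}{a-1}.
\]
We show in the Appendix that for almost every $(a,n)$ there is $k>0$ such that
\begin{equation}\label{good}
\begin{gathered}
-\infty<\Lambda_1(k)=a\Lambda_1(\tau k)<0,\\
Q_\ell:=\sigma\Lambda_\ell(\tau k)+\Gamma+\ell\ \mbox{ is finite and nonzero for all }\ell\ge1 .
\end{gathered}
\end{equation}
Fix such a $k$, and let
\[
v(x)=x_1V(|x|),\qquad V(r)=\frac{j_1(kr)}{r\,j_1(k)} .
\]
This is a Herglotz wave function with density proportional to $\xi_1$. The equality in \eqref{good} says that the unit ball does not scatter $v$. We consider the domains
\[
\Omega_h=\{r\omega:\ \omega\in\Sp^{d-1},\ 0\le r<1+h(\omega)\},
\]
with $h$ small and even in $\omega_1$.

\medskip\noindent
We first choose the function spaces. Let $Y_{\ell m}$, $0\le m\le\ell$, be the usual orthonormal spherical harmonics of degree $\ell$ that are products of a polynomial in $\omega_1$ and a harmonic polynomial of degree $m$ in $(\omega_2,\dots,\omega_d)$. The index that distinguishes polynomials of the same degree $m$ plays no role, and we suppress it. The Gegenbauer recurrence and the product rule for the Laplace--Beltrami operator give
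\begin{equation}\label{rec}
\begin{split}
\omega_1Y_{\ell m}&=c_{\ell+1,m}Y_{\ell+1,m}+c_{\ell m}Y_{\ell-1,m},\\
\nabla\omega_1\cdot\nabla Y_{\ell m}&=-\ell\,c_{\ell+1,m}Y_{\ell+1,m}+(\ell+d-2)\,c_{\ell m}Y_{\ell-1,m}.
\end{split}
\end{equation}
Here the gradients are taken on the sphere, $c_{mm}=0$, and for $\ell>m$
\begin{equation}\label{clm}
c_{\ell m}^2=\frac{(\ell-m)(\ell+m+d-3)}{(2\ell+d-2)(2\ell+d-4)}\asymp\frac{\ell-m}{\ell}.
\end{equation}
Given an integer $j\ge2$, fix an integer $p>j+1+d/2$. Let $\mathcal X$ be the Hilbert space of real functions $h=\sum_{\ell-m\ {\rm even}}h_{\ell m}Y_{\ell m}$ with
\[
\|h\|_{\mathcal X}^2=\sum(1+\ell)^{2p-2}(1+\ell-m)\,h_{\ell m}^2<\infty .
\]
By \eqref{rec} and \eqref{clm}, this norm controls $\omega_1h$ in $H^{p-1/2}(\Sp^{d-1})$ and $\nabla\omega_1\cdot\nabla h$ in $H^{p-3/2}(\Sp^{d-1})$. We regard the sequence $\pi h=(h_{mm})$ as an element of $H^{p-1}(\Sp^{d-2})$.

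\medskip\noindent
To avoid a loss of derivatives in the nonlinear problem we use a classical device. A function $g$ that is even in $x_1$ is lifted to the function $g(|z|,x_2,\dots,x_d)$ on $\R^{d+2}$, where $z\in\R^3$. Then $\Delta_d(x_1g)=x_1\Delta_{d+2}g$. On the spheres, $g\mapsto\omega_1g$ is a multiple of an $L^2$ isometry, and it maps the $O(3)$-invariant harmonics of degree $\ell-1$ onto the harmonics of degree $\ell$ that are odd in $\omega_1$. It is therefore an isomorphism from the invariant part of $H^s(\Sp^{d+1})$ onto the odd part $H^s_{\rm odd}(\Sp^{d-1})$. In particular, the maps
\begin{equation}\label{emb}
h\mapsto h\in H^{p-1/2}(\Sp^{d+1})\subset C^j,\qquad
h\mapsto Rh:=\frac{\nabla\omega_1\cdot\nabla h}{\omega_1}\in H^{p-3/2}(\Sp^{d+1})
\end{equation}
are bounded on $\mathcal X$.

\medskip\noindent
Let $U_h$ solve $\Delta U_h+\tau^2k^2U_h=0$ in the lift of $\Omega_h$, with $U_h=V$ on the boundary. Pull this problem back to the unit ball $B\subset\R^{d+2}$ by $Z\mapsto(1+\widetilde h(Z))Z$, where $\widetilde h\in H^p(B)$ is the harmonic extension of $h$. We obtain a divergence form equation whose coefficients depend smoothly on $h$ in the Banach algebra $H^{p-1}(B)$. At $h=0$ the Dirichlet problem is an isomorphism $H^p(B)\to H^{p-2}(B)\times H^{p-1/2}(\partial B)$, because all $\Lambda_\ell(\tau k)$, $\ell\ge1$, are finite. Hence for small $h$ the solution $U_h$ exists, is unique and $O(3)$-invariant, and its pullback depends smoothly on $h$ in $H^p(B)\subset C^2(\overline B)$.

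The function $u_h=x_1U_h$ solves $a\Delta u_h+k^2nu_h=0$ in $\Omega_h$ and equals $v$ on $\partial\Omega_h$. The vector $\nu_h=\omega-\nabla h/(1+h)$ is normal to $\partial\Omega_h$. So $\Omega_h$ does not scatter $v$ if
\[
\mathcal F(h):=\nu_h\cdot\nabla(au_h-v)\big|_{x=(1+h)\omega}
\]
vanishes. We have
\[
\frac{\mathcal F(h)}{\omega_1}=(a-1)\,V(1+h)\Big(1-\frac{Rh}{1+h}\Big)+(1+h)\,\nu_h\cdot\nabla(aU_h-V)\big|_{x=(1+h)\omega}.
\]
Since $H^{p-3/2}(\Sp^{d+1})$ is a Banach algebra, \eqref{emb} shows that $\mathcal F$ is a smooth map from a neighborhood of $0$ in $\mathcal X$ to $H^{p-3/2}_{\rm odd}(\Sp^{d-1})$, with $\mathcal F(0)=0$.

\medskip\noindent
We compute its derivative at $0$. On the unit sphere,
\[
au_0-v=(a-1)\omega_1,\qquad \partial_r(au_0-v)=0,\qquad \partial_r^2(au_0-v)=(a-1)(d-1-\Gamma)\omega_1 .
\]
The first variation $\dot u$ of $u_h$ has boundary values $h\,\partial_r(v-u_0)=-\sigma(1-a^{-1})\omega_1h$. Let $\Lambda$ be the operator that multiplies harmonics of degree $\ell$ by $\Lambda_\ell(\tau k)$. Then $\mathcal F'(0)=(1-a)L$, where
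\[
Lh=\nabla\omega_1\cdot\nabla h+\sigma\Lambda(\omega_1h)+(\Gamma-d+1)\,\omega_1h .
\]
By \eqref{rec}, the equation $Lh=g$ is the two-term recurrence
\begin{equation}\label{two}
Q_\ell\,c_{\ell+1,m}\,h_{\ell+1,m}+(Q_\ell-2\ell-d+2)\,c_{\ell m}\,h_{\ell-1,m}=g_{\ell m},\qquad \ell-m=1,3,5,\dots
\end{equation}
It leaves the coefficients $h_{mm}$ free, and it is stable in the forward direction because $\sigma>0$. We verify in the Appendix that
\begin{equation}\label{iso}
(L,\pi):\mathcal X\to H^{p-3/2}_{\rm odd}(\Sp^{d-1})\times H^{p-1}(\Sp^{d-2})\quad\mbox{is an isomorphism.}
\end{equation}
By the inverse function theorem, for each small $\phi\in H^{p-1}(\Sp^{d-2})$ there is a unique small $h\in\mathcal X$ with $\mathcal F(h)=0$ and $\pi h=\phi$. The domain $\Omega_h$ is $C^j$-close to the ball, and so strictly convex. If $\partial\Omega_h$ is $C^\infty$, then so is $h$, the coefficients $h_{mm}$ decay rapidly, and $\phi$ is $C^\infty$. Finally, $\nu_h\cdot\nabla v=\omega_1\big(-\sigma+O(\|h\|_{\mathcal X})\big)$ on $\partial\Omega_h$, by \eqref{emb}. This proves the following.

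\begin{theorem}\label{convex}
Let $d\ge3$. For Lebesgue almost every $(a,n)\in(0,\infty)^2$ there is $k>0$ such that the Herglotz wave function $v$ with density $\xi_1$ has the following property. For all integers $j\ge2$ and $p>j+1+d/2$ there is a family of distinct bounded, strictly convex $C^j$ domains $\Omega(\phi)$, indexed by the functions $\phi$ in a neighborhood of $0$ in $H^{p-1}(\Sp^{d-2})$, such that $(aI,n,\Omega(\phi))$ does not scatter $v$. The boundary of $\Omega(\phi)$ is not $C^\infty$ unless $\phi$ is. Condition \eqref{nondeg} holds at all boundary points with $x_1\ne0$.
\end{theorem}

\begin{remark}
By \cite[Theorem 2.1]{CVX}, recalled in the Introduction, these boundaries are analytic where $x_1\neq0$. Their singularities lie on the equator.
\end{remark}

\section{Concluding Remarks}
\subsection{Examples of Singular Non-Scattering Inhomogeneities}
In the following examples $A$ and $n$ satisfy \eqref{mat}, the set $G$ is scaled to fit in the ball of radius $r_0$, and the incident wave is that of Theorem \ref{main}.

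\begin{example}[Fractal Curves]
Let $d=3$, and let $G$ be the interior of any Jordan curve of zero area, for instance the von Koch snowflake. Then $\Omega$ is a solid non-scattering body whose boundary meets the plane of symmetry exactly in that curve.
\end{example}

\begin{example}[Wedges of Any Angle]
Let $G$ be the product of a circular sector of angle $\alpha\in(0,2\pi)$ with $(0,1)^{d-3}$. Then $\Omega$ is solid, and it has a boundary point whose tangent cone is a wedge of angle $\alpha$. The ratio $\alpha/\pi$ may be irrational. This lies outside the scope of the edge theorem for irrational angles in \cite{KSS2}, which assumes $n=1$ at the point and an edge of class $C^1$.
\end{example}

\begin{example}[A Boundary of Positive Volume]
Let $\mathcal C\subset[0,1]$ be the Cantor set of measure $1/2$ obtained by removing, at step $j\ge1$, a central open interval of length $4^{-j}$ from each of the $2^{j-1}$ remaining intervals. In the middle of each gap of step $j$ place an open interval of length $8^{-j^2}$. Let $E$ be the union of these intervals, and consider the comb
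\[
G=\Big[\big(E\times(-1,1)\big)\cup\big((0,1)\times(-1,0)\big)\Big]\times(0,1)^{d-3}.
\]
It is solid, and up to a null set $\partial G=\mathcal C\times(0,1)^{d-2}$. The teeth of step $j$ have distance at least $4^{-j-1}$ from this set. Hence at each of its points
\[
|G\cap B_r|\le C\sum_{4^{-j-1}\le r}2^j8^{-j^2},
\]
which decays faster than any power of $r$. For $r=2^{2-j}$, the set $B_r\setminus G$ contains a ball of radius $4^{-j-2}$, which exceeds $r^3$ for large $j$. So $G$ is sparse at almost every boundary point. By Theorem \ref{main}, \emph{there is a solid homogeneous non-scattering body whose boundary has positive $d$-dimensional Lebesgue measure}. Neither $v$ nor $\nabla v$ vanishes on the set \eqref{fat} that produces this measure.
\end{example}

\subsection{The Role of the Non-Degeneracy Condition \eqref{nondeg}}
Condition \eqref{nondeg} says that the field lines of $(A-I)\nabla v$ cross the boundary. In both constructions the prescribed singularities sit on field lines that graze it. If $v$ happens to solve the equations of both media, so that $f\equiv0$, then \eqref{dam} shows that any bounded union of field lines is non-scattering with $u\equiv v$; compare the examples with $A=aI$, $n=a$ in \cite{CHLX}. Theorems \ref{main} and \ref{convex} need no such coincidence.

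\medskip\noindent
Several questions are left open. We do not know whether fractal examples exist for all materials with $A\neq I$, or whether the exceptional null set in Theorem \ref{convex} can be removed when $a\ne1$. The wedges above are tangent cones, and we make no claim about the regularity of their faces. Finally, both constructions draw their freedom from the boundary of a cross-section of dimension at least two, and they say nothing about $d=2$.

\section*{Appendix}

\paragraph{Proof of Lemma \ref{cont}.}
We work in the variables $(t,y)$. By \eqref{mat}, $0<\gamma<k^2|a_d-1|$. Choose $\xi$ with $|\xi|=k$ and positive entries, so close to $ke_d$ that the numbers $\sigma_j=|a_j-1|\xi_j^2$ satisfy $\sigma_1<\gamma<\sum_{j\ge1}\sigma_j$. Put $\mu_j=\sqrt{a_j}\,\xi_j$ and $\beta=\sum_{j\ge1}\sigma_j-\gamma$. Then $0<\beta<\vartheta\sum_{j\ge2}\sigma_j$ for some $\vartheta\in(0,1)$. We begin with the incident field
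\[
v_0=\sin(\mu_1t)\prod_{j\ge2}\cos(\mu_jy_j),
\]
a sum of $2^d$ plane waves, for which $f=\beta v_0$.

Let $e(t)$ be smooth, even, nonincreasing for $t>0$, equal to $1$ for $\mu_1|t|\le\pi/2$, and with a simple zero at $\mu_1t=3\pi/4$. For small $\rho>0$ set
\[
\Pi=\rho^2e(t)-\frac\vartheta2\sum_{j\ge2}\sigma_jy_j^2,\qquad
K_\rho=\{\Pi\ge0,\ t\ge0\},\qquad W_1=\Pi\sin\mu_1t .
\]
On $K_\rho$ we have $|y|=O(\rho)$, $\sin\mu_1t\asymp t$, and
\[
X_1=\frac{\sigma_1}{\mu_1}\cos(\mu_1t)\,(1+O(\rho^2)),\qquad
X_j=-\sigma_jy_j\sin(\mu_1t)\,(1+O(\rho^2)),\quad j\ge2 .
\]
Since $e'$ vanishes near $t=0$, for small $\rho$ we obtain
\begin{equation}\label{A1}
\frac{\Delta W_1+\lambda W_1+f}{\sin\mu_1t}=\beta-\vartheta\sum_{j\ge2}\sigma_j+O(\rho^2)<0\quad\mbox{on }K_\rho .
\end{equation}
On $K_\rho\cap\{\Pi=0\}$ we obtain
\begin{equation}\label{A2}
\frac{X\cdot\nabla\Pi}{\sin\mu_1t}-|\nabla\Pi|^2=\frac{\sigma_1}{\mu_1}\rho^2e'(t)\cot\mu_1t+\vartheta(1-\vartheta)\sum_{j\ge2}\sigma_j^2y_j^2+O(\rho^4)>0 .
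\end{equation}
Indeed, the sum is at least $c\rho^2e(t)$ there, while $e'\cot\mu_1t$ is nonnegative, and positive at the zero of $e$.

Next put $\zeta_0=3-v_0-C_0|y|^2$, with $C_0$ so large that $\Delta\zeta_0+3\lambda<0$. For small $\rho$ we have $1\le\zeta_0\le3$ on $K_\rho$, and
\begin{equation}\label{A3}
X\cdot\nabla\zeta_0-\gamma v_0\zeta_0\le-\sigma_1\cos^2\mu_1t-\gamma\sin\mu_1t+O(\rho^2)<0 .
\end{equation}
Let $\delta=\sigma_1/(2\mu_1)$, and choose $M>0$ with $2M\ge\delta+2\beta+\lambda\delta^2/(4M)$. We fix $\rho$ so small that \eqref{A1}--\eqref{A3} hold, $\rho^2<\delta^2/(4M)$, $X_1>\delta$ on $K_\rho\cap\{t=0\}$, and the first Dirichlet eigenvalue of the interior of $K_\rho$ exceeds $\lambda$. We may also assume that $v_0/t>0$ on $K_\rho$, and that the only critical point of $v_0$ in $K_\rho$ is the nondegenerate maximum at $(\pi/(2\mu_1),0)$.

With $\Pi$, $W_1$ and $\zeta_0$ kept fixed, all these strict inequalities persist under perturbations of $v_0$ that are odd in $t$ and small in $C^3$ near $K_\rho$. So do the bounds $f/t>0$ and $f<2\beta$, and the existence of a unique critical point $x_*$, close to the original one. We replace each plane wave in $v_0$ by a Herglotz wave function with a smooth concentrated density, and take the real and odd part. This gives $v$. We choose $r_0$ so that $\Pi(0,y)>0$ for $|y|\le r_0$.

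Given $G$, let $g\ge0$ be a smooth function on $\R^{d-1}$ whose zero set is $\overline G$, and put
\[
D=\{\Pi>0,\ t>g(y)\}.
\]
After multiplying $g$ by a small constant, we have $x_*\in D$ and $|\Delta g|\le1$ on $\overline D$, and on the face $\{t=g,\ \Pi\ge0\}$ we have $e(t)=1$ and
\begin{equation}\label{A4}
X\cdot\nabla(t-g)>\delta\,|\nabla(t-g)|^2 .
\end{equation}
Only the last assertion of (i) needs comment. A point of $\{t\ge0\}\setminus\overline D$ either lies in the connected set $\{t\ge0,\ \Pi<0\}$, or satisfies $t<g(y)$. In the second case it is joined to $\R^{d-1}\setminus\overline G$ by a vertical segment, and that set meets $\{\Pi<0\}$.

By \eqref{A2} and \eqref{A4}, $X$ points strictly inward on both closed faces, so $\Phi_s(\overline D)\subset D$ for $s>0$. Along every nonconstant trajectory $v$ increases strictly. Hence forward trajectories converge to $x_*$. A backward trajectory that stayed in $\overline D$ would converge to $x_*$ as well, and would therefore be constant. This proves (ii). Properties (iii) and (v) have already been arranged.

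For (iv), let $W_0=\delta z-Mz^2$ with $z=\min\{t-g,\ \delta/(2M)\}$. Where $t-g<\delta/(2M)$,
\[
-\Delta W_0-\lambda W_0\ge2M-\delta-\lambda\delta^2/(4M)\ge f .
\]
Near the rest of $D$ we have $W_1\le\rho^2<W_0$. By \eqref{A1}, $W=\min(W_0,W_1)$ is thus a weak supersolution in $D$, and $0\le W\le Ct$. Each $W_i$ vanishes on one of the faces. By \eqref{A2}, \eqref{A4} and compactness, $\partial_NW_i\le\kappa b$ on that face for some $\kappa<1$. For $\eta$ in that face, $W_i(\Phi_s\eta)=s\,b\,\partial_NW_i(\eta)+O(s^2)$, which gives (iv). \qed

\paragraph{Proof that \eqref{good} can be satisfied for almost every $(a,n)$.}
By the asymptotics of Bessel functions, far out on the positive axis $\Lambda_1$ is negative on intervals
\[
I_i=\big(i\pi+c+o(1),\ i\pi+c+\pi/2+o(1)\big),\qquad i\to\infty,
\]
on each of which it runs from $0$ to $-\infty$. Suppose that $\tau>1$ is irrational. By Kronecker's theorem there are $i,i'$ such that the closure of $\tau^{-1}I_i$ lies in $I_{i'}$. On $\tau^{-1}I_i$ the function $a\Lambda_1(\tau k)-\Lambda_1(k)$ then changes sign, and the first condition in \eqref{good} holds at one of its zeros. For irrational $\tau<1$ we exchange the roles of the two intervals.

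Now regard $(k,\tau)$ as free parameters, and set $a=\Lambda_1(k)/\Lambda_1(\tau k)$ and $n=a\tau^2$. For fixed $\tau\ne1$, each $Q_\ell$ becomes a meromorphic function of $k$. From $\Lambda_\ell(z)=\ell-z^2/(2\ell+d)+O(z^4)$ we find $\sigma\to-1$, $\Gamma\to d+2$ and $Q_\ell\to d+2$ as $k\to0$. So $Q_\ell$ has only countably many zeros and poles. By Fubini's theorem, the set of $(k,\tau)$ at which the second condition in \eqref{good} fails is a null set. Its image under $(k,\tau)\mapsto(a,n)$ is also null, since this map is smooth on the open set where $\Lambda_1(k)$ and $\Lambda_1(\tau k)$ are finite and negative. Every $(a,n)$ outside this image, with $a\ne1$ and $\tau$ irrational, admits a $k$ that satisfies \eqref{good}. \qed

\paragraph{Proof of \eqref{iso}.}
The map is bounded, and it is injective by \eqref{two} and \eqref{good}. It remains to estimate the solution of the recurrence. Fix $m$, and for $i\ge0$ put $x_i=h_{m+2i,m}$. With $\ell=m+2i-1$, \eqref{two} reads $x_i=\alpha_ix_{i-1}+z_i$ for $i\ge1$, where
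\[
\alpha_i=-\frac{Q_\ell-2\ell-d+2}{Q_\ell}\,\frac{c_{\ell m}}{c_{\ell+1,m}},\qquad
z_i=\frac{g_{\ell m}}{Q_\ell\,c_{\ell+1,m}} .
\]
We set $z_0=h_{mm}$. As $\ell\to\infty$ we have $\Lambda_\ell(\tau k)=\ell+o(1)$, so $Q_\ell\sim(\sigma+1)\ell$. By \eqref{clm}, $c_{\ell m}^2/c_{\ell+1,m}^2\le(2\ell+d)/(2\ell+d-4)$. Choose $\varrho$ with $|\sigma-1|/(\sigma+1)<\varrho<1$. Then the $\alpha_i$ are bounded, and $|\alpha_i|\le\varrho$ whenever $\ell\ge\ell_0$, with the bound and $\ell_0$ independent of $m$. Hence
\[
|x_i|\le C\sum_{i'\le i}\varrho^{\,i-i'}|z_{i'}| .
\]
The weights $\varpi_i=(1+m+2i)^{p-1}(1+2i)^{1/2}$ of the norm of $\mathcal X$ satisfy $\varpi_i/\varpi_{i'}\le(1+2(i-i'))^p$ for $i'\le i$. By \eqref{clm}, $\varpi_i|z_i|\le C(1+\ell)^{p-3/2}|g_{\ell m}|$ for $i\ge1$. Young's convolution inequality now gives
\[
\sum_i\varpi_i^2x_i^2\le C(1+m)^{2p-2}h_{mm}^2+C\sum_\ell(1+\ell)^{2p-3}g_{\ell m}^2 ,
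\]
with $C$ independent of $m$. Summing over $m$ completes the proof. \qed

\end{document}
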